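\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\ZFAm}{\mathrm{ZFA}^-}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ZL}{\mathrm{ZL}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
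\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\Coll}{Coll}

\title[Choice, Zorn's lemma and well-ordering]{Choice, Zorn's Lemma and Well-Ordering without Power Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The axiom of choice, Zorn's lemma and the well-ordering principle are equivalent over $\ZF$. Szczepaniak showed that over $\ZFm$ ($\ZF$ with collection and without power set) the axiom of choice does not imply the well-ordering principle. We determine the remaining implications. Over $\ZFm$, neither of the axiom of choice and Zorn's lemma implies the other, and the two together do not imply the well-ordering principle.

The last result is an instance of a general theorem. An expansion principle asserts that every structure has an expansion satisfying a given sentence of $L_{\omega_1\omega}$. Examples are Hausdorff's maximal principle, the comparability of cardinals, and the existence of bases and of maximal ideals. We construct a single model of $\ZFm$ which satisfies all the expansion principles provable in $\ZFC$ and contains a set of reals with no well-ordering. The same construction shows that in second-order logic the well-ordering theorem cannot be derived from the comprehension and choice schemes together with all valid $\Pi^1_2$ sentences.
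\end{abstract}

\maketitle

\section{Introduction}

\noindent A good deal of set theory takes place in structures that have no power set operation, such as $H_{\kappa^+}$ and its elementary substructures, or the models of set theory coded in second-order arithmetic and in class theory. Once the power set axiom is dropped, one has to decide which formulations of the other axioms to keep, because the textbook proofs of their equivalence use power sets. For replacement the matter is well understood. It no longer implies collection \cite{Zarach96}, and collection is the scheme to keep \cite{GHJ}. This article is about the axiom of choice.

\begin{definition}\phantom{a}
\begin{itemize}
\item $\ZFm$ consists of extensionality, pairing, union, infinity, and the schemes of foundation, separation and collection.
\item $\AC$ asserts that every set of non-empty sets has a choice function.
\item $\ZL$ asserts that a partially ordered set in which every chain has an upper bound has a maximal element.
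\item $\WO$ asserts that every set can be well-ordered.
\end{itemize}
\end{definition}

\noindent Zermelo's proof of $\WO$ applies $\AC$ to the family of all non-empty subsets of a set. The usual proof of $\ZL$ applies $\AC$ to a family indexed by all chains. In the other direction, one applies $\ZL$ to the collection of all partial choice functions or of all partial well-orderings. In $\ZFm$ none of these collections need be a set. Szczepaniak showed that Zermelo's theorem is really lost: $\ZFm+\AC$ does not prove $\WO$ (see \cite{Zarach82}).

Asser \cite[p.~128]{Asser} pointed out the same difficulty in second-order logic with Henkin semantics. Ga{\ss}ner \cite{Gassner94} proved there that the well-ordering theorem follows neither from choice for binary predicates nor from the comparability of unary predicates, and that choice for binary predicates does not follow from Zorn's lemma for unary predicates. The well-ordering theorem does not follow from Ackermann's stronger choice scheme either \cite{SMS,Gassner24}. These results do not transfer to $\ZFm$. For instance, the basic Fraenkel model, which separates choice and comparability from well-ordering in second-order logic, has an infinite Dedekind-finite domain. Over $\ZFm$ each of $\AC$, $\ZL$ and the comparability of cardinals excludes such sets. As far as we know, the following has remained open.

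\begin{question}
Over $\ZFm$, does $\AC$ imply $\ZL$, and does $\ZL$ imply $\AC$? Does $\WO$ follow from the two together, or from the other familiar maximal principles?
\end{question}

\noindent We answer all parts negatively. The answers stay negative if we add a dependent choice scheme of any prescribed length. The \emph{$\DC_\kappa$-scheme} says of each formula $\varphi$, with parameters, that if $\forall x\,\exists y\,\varphi(x,y)$, then some function $f$ with domain $\kappa$ satisfies $\varphi(f\res\xi,f(\xi))$ for all $\xi<\kappa$. In the following theorems $V\models\ZFC$ and $\kappa$ is any infinite cardinal.

\begin{announce}{th:noZorn}
Some forcing extension of $V$ contains a transitive model of $\ZFm$ and the $\DC_\kappa$-scheme in which $\AC$ holds and $\ZL$ fails.
\end{announce}

\begin{announce}{th:noChoice}
Some forcing extension of $V$ contains a transitive model of $\ZFm$ and the $\DC_\kappa$-scheme in which $\ZL$ holds and $\AC$ fails.
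\end{announce}

\noindent For the last part of the question we treat a whole class of principles at once. An \emph{expansion principle} says that every structure in a given vocabulary can be expanded to a model of a given sentence of $L_{\omega_1\omega}$. Both $\AC$ and $\ZL$ can be put in this form. So can Hausdorff's maximal principle, the Teichm\"uller--Tukey lemma, the comparability of cardinals, the law $|X\times X|=|X|$ for infinite $X$, and the existence of bases, maximal ideals and spanning trees (see Section~\ref{sec:principles}). Over $\ZF$ each of these implies $\WO$. Our main result is that over $\ZFm$ they do not imply it even jointly.

\begin{announce}{th:main}
Some forcing extension of $V$ contains a transitive model $M$ of $\ZFm$ and the $\DC_\kappa$-scheme with the following properties. Every expansion principle that holds in all set-forcing extensions of $V$ holds in $M$, and some set of reals in $M$ has no well-ordering in $M$.
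\end{announce}

\noindent Thus the only implications between $\AC$, $\ZL$ and $\WO$ over $\ZFm$ are those from $\WO$ to the other two. We also strengthen the independence results for second-order logic mentioned above: the well-ordering theorem is not derivable even if all valid $\Pi^1_2$ sentences are added to the comprehension and choice schemes (Corollary~\ref{cor:logic}).

Each of our models comes from an increasing union of permutation models, whose atoms are afterwards replaced by Cohen reals. The technique of obtaining collection in an increasing union, by using homogeneity to find all the witnesses in one member of the union, is due to Zarach \cite{Zarach82}. Gitman and Matthews \cite{GM} extended it to unions of uncountable length that satisfy dependent choice schemes, and used automorphisms to relocate witnesses. We use these techniques in Section~\ref{sec:unions}. Our unions are made by shrinking the permutation group, and we arrange that each stage contains a dense set of symmetries of the stage before. Section~\ref{sec:towers} produces such sequences of groups by iterating functors. Sections~\ref{sec:noZorn}, \ref{sec:noChoice} and~\ref{sec:main} prove the three theorems by three choices of functors.

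\section{Preliminaries}

\noindent We fix an infinite cardinal $\kappa$ and call a set \emph{small} if it has size at most $\kappa$ in the ambient universe. The case $\kappa=\omega$ already contains all the ideas. Unless we say otherwise, structures are relational and may be empty, and functions are represented by their graphs.

\subsection{What survives without power set}

We first record some well-known arguments that need no power sets.

\begin{proposition}\label{prop:survives}
The following are provable in $\ZFm$.
\begin{enumerate}
\item $\WO$ implies $\AC$ and $\ZL$.
\item $\AC$ implies that a partially ordered set in which every chain has a least upper bound has a maximal element.
\item If of any two sets one injects into the other, and for every set there is an ordinal that does not inject into it, then $\WO$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) only $\ZL$ needs comment. Go through the partial order along a well-ordering, keeping each element that is comparable with all those kept earlier. This gives a maximal chain, and an upper bound for it is a maximal element. For (2), suppose that $P$ has no maximal element and choose $f(p)>p$ for all $p\in P$. Iterating $f$, with least upper bounds at zero and at limits, defines an injection of the class of ordinals into $P$. This contradicts replacement. In (3) every set injects into an ordinal.
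\end{proof}

\subsection{Expansion principles}\label{sec:principles}

\begin{definition}
An \emph{expansion principle} is a triple $(L,L',\varphi)\in H_{\omega_1}$, where $L\subseteq L'$ are countable vocabularies and $\varphi$ is a sentence of $L_{\omega_1\omega}$ in the vocabulary $L'$. It \emph{holds} if every $L$-structure has an expansion to an $L'$-structure satisfying $\varphi$. It is \emph{generically valid} if it holds in every set-forcing extension.
\end{definition}

\noindent Satisfaction for infinitary formulas is absolute for transitive models of $\ZFm$, with or without atoms. Hypotheses on the $L$-structure can be built into $\varphi$ as an antecedent. So the following are expansion principles.
\begin{enumerate}
\item Every equivalence relation has a transversal. Over $\ZFm$ this is equivalent to $\AC$.
\item Every partial order has a maximal element or a chain with no upper bound. This is $\ZL$.
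\item Every partial order has a maximal chain.
\item For every set of non-empty finite subsets of $X$, there is a maximal subset of $X$ that includes none of them. Here $L$ has an $n$-ary relation for the forbidden sets of size $n$.
\item Of any two sets, one injects into the other.
\item Every infinite set is in bijection with its square.
\item Every vector space has a basis, every non-zero commutative unital ring has a maximal ideal, and every connected graph has a spanning tree.
\end{enumerate}
These are theorems of $\ZFC$, and hence generically valid.

\subsection{Atoms and forcing}

For a set $A$, let $V(A)$ be the universe built over $A$ with the elements of $A$ treated as atoms \cite[Chapter~4]{Jech}. It satisfies $\ZFC$ with atoms, and its pure sets form $V$. Every permutation of $A$ extends to an automorphism of $V(A)$. If $G$ is a group of permutations of $A$ and $s\subseteq A$, then $G(s)$ is the subgroup that fixes $s$ pointwise. A \emph{$G$-support} of $x$ is a finite $s\subseteq A$ such that $G(s)$ fixes $x$. Let $\ZFAm$ be $\ZFm$ modified to allow a set of atoms.

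Let $\C$ be the poset of finite partial functions from $A\times\omega$ to $2$. A \emph{name} is either an atom, which names itself, or a set of pairs consisting of a name and a condition. We write $\forces$ for forcing with $\C$ over $V(A)$. A permutation $g$ of $A$ fixes $\C$, and so $p\forces\varphi(\vec\tau)$ if and only if $gp\forces\varphi(g\vec\tau)$.

\begin{fact}\label{fact:forcing}
Suppose that $W\in V(A)$ is a transitive model of $\ZFAm$ with $A\in W$, and $H\subseteq\C$ is $V(A)$-generic. Then $W[H]=\{\tau_H\mid\tau\in W\text{ is a name}\}$ is a transitive model of $\ZFAm$ that includes $W\cup\{H\}$ and has the same ordinals as $W$.
\end{fact}

\noindent This is the usual theorem on set forcing. See \cite[Chapter~IV]{Kunen}, and \cite{BS} for forcing with atoms. The definability and truth lemmas for $W$ do not use power sets. For collection over a set $\tau_H$, one collects in $W$, for each $\sigma\in\dom\tau$ and $p\in\C$, a name that $p$ forces over $W$ to be a witness for $\sigma$, if there is one.

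\subsection{Operators and Ehrenfeucht--Mostowski models}

Let $\K$ be one of three classes of structures: linear orders, pairs of disjoint linear orders, or equivalence relations. The morphisms between structures are always the embeddings.

\begin{definition}
An \emph{operator} on $\K$ is a functor $E$ from $\K$ to the structures of some small vocabulary with the following two properties. For $Z\subseteq Y$ we write $E[Z]$ for the image of $E(Z)$ in $E(Y)$.
\begin{enumerate}
\item $E(s)$ is small whenever $s$ is finite.
\item $E(Y)$ is the union of the $E[s]$ for finite $s\subseteq Y$.
\end{enumerate}
\end{definition}

\noindent Operators preserve direct limits and smallness, and a composition of operators is an operator. If two automorphisms $g,g'$ of $Y$ agree on $Z$, then $E(g)$ and $E(g')$ agree on $E[Z]$. A functor with small values on the finite members of $\K$ extends by direct limits to an operator, which is unique up to natural isomorphism. So an operator is coded by an element of $H_{\kappa^+}$.

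We need the following consequence of the Erd\H os--Rado theorem (see \cite[Lemma~7.2.12]{TZ} and its proof). Function symbols are allowed here.

\begin{fact}\label{fact:ER}
Suppose that $\mathcal B$ is a structure in a small vocabulary, $\lambda=\beth_{(2^\kappa)^+}$, and $\la b_i\mid i<\lambda\ra$ is a sequence in $\mathcal B$. Then an elementary extension of $\mathcal B$ contains an indiscernible sequence $\la c_n\mid n<\omega\ra$ such that, for each $n$, the tuple $(c_0,\dots,c_{n-1})$ has the same type as $(b_{i_0},\dots,b_{i_{n-1}})$ for some $i_0<\dots<i_{n-1}$.
\end{fact}

\noindent The next lemma is Morley's method \cite{Morley} in the form that we will use.

\begin{lemma}\label{lem:EM}
Let $\psi$ be a sentence of $L_{\kappa^+\omega}$ in a small vocabulary which implies that $<$ linearly orders a unary predicate $D$. Suppose that for every ordinal $\lambda$ there is a model of $\psi$ in which $D$ has an increasing $\lambda$-sequence. Then there is an operator $\EM$ from linear orders to models of $\psi$, with order embeddings $Y\to D^{\EM(Y)}$ that are natural in $Y$.
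\end{lemma}

\begin{proof}
Enlarge the vocabulary by a constant and by function symbols so that $\psi$ belongs to a small fragment $\Delta$ with a Skolem function for each of its formulas. Take $\lambda$ as in Fact~\ref{fact:ER}. Let $\mathcal B$ be a Skolemized model of $\psi$ with an increasing sequence $\la b_i\mid i<\lambda\ra$ in $D$, and let $\la c_n\mid n<\omega\ra$ be the resulting indiscernibles. Let $\EM(Y)$ be the structure generated by $Y$ in which each increasing $n$-tuple from $Y$ has the quantifier-free type of $(c_0,\dots,c_{n-1})$. This is functorial in $Y$.

For finite $t$, the structure $\EM(t)$ is isomorphic to a substructure of $\mathcal B$, and all substructures of $\mathcal B$ are $\Delta$-elementary. Hence $\EM(t)\models\psi$, and the inclusions $\EM(s)\subseteq\EM(t)$ for $s\subseteq t$ are $\Delta$-elementary. By induction on formulas, the directed union $\EM(Y)$ is a $\Delta$-elementary extension of each $\EM(t)$ with $t\subseteq Y$ finite. So it satisfies $\psi$. Now pass to the reducts in the original vocabulary.
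\end{proof}

\section{Unions of permutation models}\label{sec:unions}

\noindent Let $A$ be a set of atoms and let $\la G_\alpha\mid\alpha<\kappa^+\ra$ be a decreasing sequence of groups of permutations of $A$. Let $W_\alpha$ consist of those $x\in V(A)$ such that every element of the transitive closure $\tc(\{x\})$ has a $G_\alpha$-support and $\tc(\{x\})$ meets at most $\kappa$ many $G_\alpha$-orbits. Let
\[
W=\bigcup_{\alpha<\kappa^+}W_\alpha.
\]
We say that $x$ is \emph{$\alpha$-invariant} if $x\in W_\alpha$ and $G_\alpha$ fixes $x$.

\begin{definition}
The sequence $\la G_\alpha\mid\alpha<\kappa^+\ra$ is a \emph{tower} if the following hold.
\begin{enumerate}
\item[(T1)] Each $G_\alpha$ has at most $\kappa$ many orbits on $A^{<\omega}$.
\item[(T2)] $A$ is not small, and every atom is fixed by some $G_\alpha$.
\item[(T3)] For all $g\in G_\alpha$ and finite $s\subseteq A$, some $h\in G_\alpha\cap W_{\alpha+1}$ agrees with $g$ on $s$.
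\end{enumerate}
\end{definition}

\noindent For the rest of this section we fix a tower.

\begin{lemma}\label{lem:basic}
Let $\alpha\le\beta<\kappa^+$.
\begin{enumerate}
\item If $x\in W_\alpha$ and $s\subseteq A$ is finite, then the $G_\alpha$-orbit of $x$ splits into at most $\kappa$ many $G_\beta(s)$-orbits. Hence $W_\alpha\subseteq W_\beta$.
\item A set belongs to $W_\alpha$ if and only if it is a subset of $W_\alpha$, has a $G_\alpha$-support, and meets at most $\kappa$ many $G_\alpha$-orbits. Hence $W_\alpha$ is transitive, includes $H_{\kappa^+}$, contains $A$, $A^{<\omega}$ and $\C$, and is closed under $G_\alpha$, pairs, unions and finite products.
\item Every element of $W$ is $\gamma$-invariant for all large enough $\gamma<\kappa^+$. Every small subset of $W$ belongs to $W$.
\item Every set in $W$ is the image of a subset of $\kappa\times A^{<\omega}$ under a function in $W$.
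\item Every element of $W$ has rank less than $\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\vec a$ enumerates a $G_\alpha$-support of $x$, then $g\vec a\mapsto gx$ is a well-defined equivariant map from the $G_\alpha$-orbit of $\vec a$ onto that of $x$. By (T1), applied to tuples that begin with an enumeration of $s$, the group $G_\beta(s)$ has at most $\kappa$ many orbits on $A^{<\omega}$.

(2) The conditions are clearly necessary. If $x$ satisfies them, choose one element $x_\xi\in x$ in each orbit that meets $x$. Every element of $\tc(x)$ is in the orbit of an element of some $\tc(\{x_\xi\})$, so $x\in W_\alpha$. Among the consequences only products need comment. Every element of $x\times y$ is in the orbit of some $(x_\xi,z)$, where the orbit of $z$ meets $y$. Apply (1) to these orbits, with $s$ a support of $x_\xi$.

(3) By (T2), any finite set of atoms is fixed pointwise by $G_\gamma$ for all large $\gamma$. Since $\kappa^+$ is regular, the elements of a small subset of $W$ are $\gamma$-invariant for a single $\gamma$, and (2) applies.

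(4) Let $x$ be $\gamma$-invariant. Choose representatives $x_\xi$ for its $G_\gamma$-orbits, indexed by ordinals below $\kappa$, and tuples $\vec a_\xi$ enumerating supports for them. The map $(\xi,g\vec a_\xi)\mapsto gx_\xi$, for $g\in G_\gamma$, is $\gamma$-invariant and onto $x$.

(5) Every ordinal below the rank of $x$ is the rank of an element of $\tc(x)$, and rank is constant on orbits.
\end{proof}

\noindent An arbitrary element of $G_\alpha$ need not map $W$ to itself, so the usual symmetry argument for permutation models is not available. Condition (T3) supplies enough permutations that do.

\begin{lemma}\label{lem:symmetry}\phantom{a}
\begin{enumerate}
\item If a permutation $h$ of $A$ belongs to $W_\beta$, then $h$ maps $W_\beta$ onto $W_\beta$. Hence every permutation of $A$ that belongs to $W$ is an automorphism of $W$.
\item If $g\in G_\alpha$ and $\vec x\in W_\alpha$, then $W\models\varphi(\vec x)$ if and only if $W\models\varphi(g\vec x)$, for every formula $\varphi$.
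\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a $G_\beta$-support of $h$, so that every element of $G_\beta(s)$ commutes with $h$. If $t$ is a $G_\beta$-support of $y$, then $s\cup t$ is one of $hy$. Also, $h$ maps $G_\beta(s)$-orbits to $G_\beta(s)$-orbits. So $hx\in W_\beta$ for all $x\in W_\beta$ by Lemma~\ref{lem:basic}(1). The same applies to $h^{-1}$, which proves (1). For (2), use (T3) to find $h\in G_\alpha\cap W$ that agrees with $g$ on a $G_\alpha$-support of $\vec x$. Then $h\vec x=g\vec x$, and $h$ is an automorphism of $W$.
\end{proof}

\begin{theorem}\label{th:W}
$W\models\ZFAm$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, only separation and collection remain. Fix $a,c\in W$ and choose $\alpha$ so that both are $\alpha$-invariant. By Lemma~\ref{lem:symmetry}(2), the set $\{x\in a\mid W\models\varphi(x,c)\}$ is fixed by $G_\alpha$, and so it belongs to $W_\alpha$.

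Now suppose that $W\models\forall x\in a\,\exists y\,\varphi(x,y,c)$. Choose representatives $x_\xi$ for the $G_\alpha$-orbits of $a$, a witness $y_\xi\in W$ for each of them, and $\beta>\alpha$ such that all $y_\xi$ lie in $W_\beta$. By (T3), every $x\in a$ equals $hx_\xi$ for some $\xi$ and some $h\in G_\alpha\cap W_\beta$. By Lemma~\ref{lem:symmetry}(1), $hy_\xi$ is a witness for $x$ and lies in $W_\beta$. Thus every element of $a$ has a witness in $W_\beta$.

Finally, choose representatives for the $G_\beta$-orbits of $a$ and a witness in $W_\beta$ for each. Let $b$ be the union of the $G_\beta$-orbits of these witnesses. Then $b\in W_\beta$, and by Lemma~\ref{lem:symmetry}(2) it contains a witness for every $x\in a$.
\end{proof}

\noindent Next we remove the atoms. Let $H\subseteq\C$ be $V(A)$-generic, and let $M$ consist of the pure sets of $W[H]$. The pure sets of $V(A)[H]$ form an extension of $V$ by Cohen reals, and $M$ is a transitive set in it. For $a\in A$ let $c_a=\{n\mid(\bigcup H)(a,n)=1\}$, and let $C=\{c_a\mid a\in A\}$. The map $a\mapsto c_a$ is a bijection in $W[H]$, and $C\in M$.

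\begin{theorem}\label{th:M}\phantom{a}
\begin{enumerate}
\item $W[H]$ and $M$ are closed under $\kappa$-sequences in $V(A)[H]$.
\item $M$ satisfies $\ZFm$ and the $\DC_\kappa$-scheme, and its ordinals are those below $\kappa^+$.
\item $C$ has no well-ordering in $M$.
\item An expansion principle holds in $M$ if and only if it holds in $W[H]$. In particular, this applies to $\AC$ and $\ZL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $p\in H$ force that $\dot f$ is a $\kappa$-sequence of values of names from $W$. For each $\xi<\kappa$, choose a maximal antichain $B_\xi$ below $p$ and names $\tau_{\xi,q}\in W$, for $q\in B_\xi$, such that $q\forces\dot f(\xi)=\tau_{\xi,q}$. Since $\C$ has the ccc, the set of triples $(\xi,q,\tau_{\xi,q})$ is small, and so it belongs to $W$. From this set and $H$ we can define $\dot f_H$ in $W[H]$.

(2) We have $W[H]\models\ZFAm$ by Fact~\ref{fact:forcing}. The class $M$ is definable and transitive in $W[H]$ and contains all its subsets that lie in $W[H]$. So $M\models\ZFm$. Lemma~\ref{lem:basic} identifies the ordinals. A sequence of dependent choices for a relation definable over $M$ can be built in $V(A)[H]$. By (1), its initial segments and the sequence itself lie in $M$.

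(3) Otherwise $C$ would be in bijection with an ordinal below $\kappa^+$. But $A$ is not small and $\C$ preserves cardinals.

(4) Let $x=\tau_H$ be a set in $W[H]$. By Lemma~\ref{lem:basic}(4) applied to $\dom\tau$, a function in $W[H]$ maps a subset of $\kappa\times C^{<\omega}$ onto $x$. Its fibers form a pure set in bijection with $x$. So every structure in $W[H]$ is isomorphic there to a structure in $M$. On a pure set the two models have the same relations.
\end{proof}

\section{Towers from iterated operators}\label{sec:towers}

\noindent To obtain a tower, we make $A$ into a homogeneous structure that is generated by a smaller homogeneous structure $I_1$, which is in turn generated by $I_2$, and so on. The group $G_\alpha$ will be $\Aut(I_\alpha)$. The functors that do the generating are relatives of the Kat\v etov functors of Kubi\'s and Ma\v sulovi\'c \cite{KM}.

\begin{definition}
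A \emph{step} is an operator $F$ from $\K$ to $\K$, together with natural embeddings $\eta_Y\colon Y\to F(Y)$, such that the following hold for every $Y\in\K$.
\begin{enumerate}
\item[(S1)] $F(Y)$ is infinite.
\item[(S2)] For every isomorphism between finite substructures of $F(Y)$, there are an extension $h\in\Aut(F(Y))$ and a finite $s\subseteq Y$ such that $h$ commutes with $F(g)$ whenever $g\in\Aut(Y)$ fixes $s$ pointwise.
\end{enumerate}
\end{definition}

\noindent In particular, $F(Y)$ is ultrahomogeneous.

\begin{lemma}\label{lem:fields}
Let $F$ be an operator from linear orders to linear orders with natural embeddings $Y\to F(Y)$. Suppose that each $F(Y)$ carries operations that make it an ordered field, and that the maps $F(f)$ preserve them. Then $F$ is a step.
\end{lemma}

\begin{proof}
Extend a finite partial isomorphism to $h$ by linear interpolation, with slope one on the two unbounded pieces. For the empty map take the identity. Choose a finite $s$ such that $F[s]$ contains the domain and range of the given map. If $g$ fixes $s$ pointwise, then $F(g)$ is an automorphism of the ordered field that fixes the parameters in the definition of $h$. So it commutes with $h$.
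\end{proof}

\noindent Suppose that $\la F_\alpha\mid\alpha<\kappa^+\ra$ is a sequence of steps. For a finite set $u=\{\alpha_1<\dots<\alpha_n\}$ of ordinals below $\kappa^+$, let
\[
F_u=F_{\alpha_1}\circ\dots\circ F_{\alpha_n},
\]
which is the identity functor when $u$ is empty. If $\alpha\notin u$, and $u'$ and $u''$ are the parts of $u$ below and above $\alpha$, then applying $F_{u'}$ to the natural embedding $F_{u''}(Y)\to F_\alpha(F_{u''}(Y))$ gives an embedding $F_u(Y)\to F_{u\cup\{\alpha\}}(Y)$. By naturality, the insertions of two different ordinals commute. So the $F_u(Y)$ form a directed system. For $\alpha\le\beta\le\kappa^+$, let $F_{\alpha,\beta}(Y)$ be its direct limit over the finite $u\subseteq[\alpha,\beta)$.

The functor $F_{\alpha,\beta}$ depends only on the steps below $\beta$, and it is an operator when $\beta<\kappa^+$. The term for the empty $u$ gives natural embeddings $Y\to F_{\alpha,\beta}(Y)$. For $\alpha\le\beta\le\gamma$ we identify
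\[
F_{\alpha,\gamma}(Y)=F_{\alpha,\beta}(F_{\beta,\gamma}(Y)).
\]
Indeed, since each $F_u$ preserves direct limits, both sides are the limit of the $F_{u\cup v}(Y)$ for finite $u\subseteq[\alpha,\beta)$ and $v\subseteq[\beta,\gamma)$. These identifications are natural and compatible with one another, since all of them respect the maps from the finite stages.

Let $I_\alpha=F_{\alpha,\kappa^+}(\emptyset)$, and take $A=I_0$ as the set of atoms. For $\alpha\le\beta<\kappa^+$ we have
\[
I_\alpha=F_{\alpha,\beta}(I_\beta),\qquad I_\alpha=F_\alpha(I_{\alpha+1}),\qquad A=F_{0,\alpha}(I_\alpha).
\]
We use the natural embeddings to regard $I_\beta$ as a substructure of $I_\alpha$. Let
\[
G_\alpha=\{F_{0,\alpha}(g)\mid g\in\Aut(I_\alpha)\}.
\]
By naturality $F_{0,\alpha}(g)$ extends $g$, so $G_\alpha$ is a copy of $\Aut(I_\alpha)$. The groups decrease because $F_{0,\beta}(g)=F_{0,\alpha}(F_{\alpha,\beta}(g))$. Every finite set of atoms lies in $F_{0,\alpha}[s]$ for some finite $s\subseteq I_\alpha$. Hence every element of $W_\alpha$ has a $G_\alpha$-support included in $I_\alpha$.

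\begin{theorem}\label{th:tower}
$\la G_\alpha\mid\alpha<\kappa^+\ra$ is a tower.
\end{theorem}

\begin{proof}
The structure $I_\alpha=F_\alpha(I_{\alpha+1})$ is ultrahomogeneous in a finite vocabulary, so its finite subsets fall into countably many orbits. Every tuple of atoms can therefore be moved by $G_\alpha$ into one of countably many small sets $F_{0,\alpha}[s]$. This proves (T1).

The set $A$ is the increasing union of the sets $F_{0,\alpha}[\emptyset]$, and $G_\alpha$ fixes $F_{0,\alpha}[\emptyset]$ pointwise. If $A$ were small, some $G_\alpha$ would be trivial. This is impossible because $I_\alpha$ is infinite and ultrahomogeneous. So (T2) holds.

For (T3), let $g\in\Aut(I_\alpha)$ and let $t\subseteq I_\alpha$ be finite. Apply (S2) for $F_\alpha$ to $g\res t$, obtaining $h\in\Aut(I_\alpha)$ and a finite $s\subseteq I_{\alpha+1}$. Then $F_{0,\alpha}(h)$ agrees with $F_{0,\alpha}(g)$ on $F_{0,\alpha}[t]$ and commutes with all of $G_{\alpha+1}(s)$. So it is a subset of $A\times A$ with a $G_{\alpha+1}$-support, and it belongs to $W_{\alpha+1}$.
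\end{proof}

\noindent In each of the remaining sections we specify a sequence of steps. The symbols $I_\alpha$, $G_\alpha$, $W$, $H$ and $M$ then refer to the objects constructed from it.

\section{A model of choice where Zorn's lemma fails}\label{sec:noZorn}

\noindent For a linear order $Y$, let $\Q(Y)$ be the field of rational functions with the elements of $Y$ as variables. Compare two monomials by the exponent of the largest variable at which they differ. Call a polynomial positive if the coefficient of its largest monomial is positive. This makes $\Q(Y)$ an ordered field, functorially in $Y$. It has the following property.
\begin{itemize}
\item[$(*)$] If $y\in Y$ is above every element of $Z\subseteq Y$, then $y$ is above every element of the image of $\Q(Z)$ in $\Q(Y)$.
\end{itemize}

Let $\K$ be the class of pairs of disjoint linear orders. Let every $F_\alpha$ send $(Y^0,Y^1)$ to the pair formed by disjoint copies of the orders $\Q(Y^0)$ and $\Q(Y^1)$. This is a step by Lemma~\ref{lem:fields}, applied to each side. Then $I_\alpha=I^0_\alpha\cup I^1_\alpha$ and $A=A^0\cup A^1$. Also $G_\alpha=G^0_\alpha\times G^1_\alpha$, where $G^i_\alpha$ fixes $A^{1-i}$ pointwise. The field operations on $I^0_\alpha$ and $I^1_\alpha$ are fixed by $G_{\alpha+1}$, so they belong to $W$.

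The counterexample to $\ZL$ will be $P=A^0\times A^1$, with $(a,b)<(a',b')$ if and only if $a<a'$ and $b<b'$. This partial order belongs to $W_0$ and has no maximal element.

\begin{proposition}\label{prop:chains}
Every chain of $P$ that belongs to $W[H]$ has an upper bound.
\end{proposition}

\begin{proof}
The analogue of $(*)$ passes to compositions and direct limits, so it holds for each side of $F_{0,\alpha}$. Hence every point of $I^i_\alpha$ is above all of $A^i\cap F_{0,\alpha}[\emptyset]$. It follows that every small subset of $A^i$ in $V(A)$ has a strict upper bound.

Let $p\in H$ force that $\dot X\in W$ is a chain of $P$, and choose $\alpha$ so that $p$ and $\dot X$ are $\alpha$-invariant. For $b\in A^1$, let $B_b$ be the set of $a\in A^0$ such that some $q\le p$ forces $(a,b)\in\dot X$. If $a\ne a'$, then $(a,b)$ and $(a',b)$ are incomparable. So $B_b$ is countable by the ccc. The group $G^0_\alpha$ fixes $p$, $\dot X$ and $b$, and therefore preserves $B_b$. Thus every element of $B_b$ has a countable $G_\alpha$-orbit. The same argument applies to second coordinates.

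So $\dot X_H\subseteq Z\times Z$, where $Z$ is the union of the countable $G_\alpha$-orbits of atoms. By (T1), $Z$ is small, and hence $\dot X_H$ has an upper bound.
\end{proof}

\noindent It remains to prove $\AC$ in $W[H]$. The idea is that a non-empty set has a least support, and has an element supported in the countable fields which that support generates. The analysis of supports follows the pattern of Mostowski's ordered model and the basic Cohen model (see \cite[Chapters~4 and~5]{Jech}).

In the next three lemmas we fix $\alpha$ and write $I=I_\alpha$ and $G=G_\alpha$. A \emph{support} is a $G$-support included in $I$, and $s,t,u,v$ are finite subsets of $I$. Ultrahomogeneity gives the following.
\begin{itemize}
\item[$(**)$] If $a\in I\setminus s$, then the $G(s)$-orbit of $a$ is an open interval of $I^0$ or $I^1$, and $G(s)$ is transitive on its two-element subsets.
\end{itemize}

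\begin{lemma}\label{lem:intersect}
If $s$ and $t$ support an atom $x$, then so does $s\cap t$.
\end{lemma}

\begin{proof}
It suffices to show that $s\setminus\{a\}$ supports $x$ whenever $a\in s\setminus t$. Let $O$ be the orbit of $a$ under $G(s\setminus\{a\})$. For $b\in O$, let $x_b=kx$ for any $k$ in this group with $ka=b$. Choose $g\in G$ that moves $a$ and fixes the other points of $s\cup t$. Then $x_{ga}=gx=x=x_a$. By $(**)$ all the $x_b$ are equal.
\end{proof}

\noindent For $q\in\C$, let $q\res s$ be the restriction of $q$ to those $(x,n)$ such that $s$ supports the atom $x$. Say that $q$ \emph{lives on} $u$ if $q\res u=q$. Every condition lives on some $u$. We have $g(q\res s)=(gq)\res gs$ for $g\in G$, and $G(s)$ fixes $q\res s$. By Lemma~\ref{lem:intersect}, if $q$ lives on $u$, then $q\res s=q\res(s\cap u)$.

\begin{lemma}\label{lem:restrict}
Suppose that $q$ lives on $u$ and $s\subseteq u$.
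\begin{enumerate}
\item If $r\le q\res s$ lives on $v$, and $g\in G(s)$ satisfies $gu\cap v\subseteq s$, then $gq$ is compatible with $r$.
\item Let $s\subseteq R\subseteq I$, where $R\cap I^0$ and $R\cap I^1$ are non-empty dense orders without endpoints. Then $\{gq\mid g\in G(s)\text{ and }gu\subseteq R\}$ is predense below $q\res s$.
\item If $q$ forces a statement about names supported by $s$, then so does $q\res s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(x,n)$ is in the domain of both $gq$ and $r$, then $s$ supports $x$ by Lemma~\ref{lem:intersect}. The two conditions agree there because $(gq)\res s=q\res s\subseteq r$.

(2) Let $r\le q\res s$ live on $v$. Each of the open intervals into which $s$ divides $I^0$ and $I^1$ contains infinitely many points of $R$. So some $g\in G(s)$ maps $u\setminus s$ into $R\setminus v$, and (1) applies.

(3) Every $gq$ with $g\in G(s)$ forces the statement. Apply (2) with $R=I$.
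\end{proof}

\begin{lemma}\label{lem:drop}
Suppose that a set $y\in W[H]$ has names $\rho,\sigma\in W_\alpha$ with supports $s$ and $t$ respectively, and that $a\in s\setminus t$. Then $y$ has a name in $W_\alpha$ with support $s\setminus\{a\}$.
\end{lemma}

\begin{proof}
Let $p\in H$ force $\rho=\sigma$ and live on $u\supseteq s\cup t$, and let $q=p\res s$. Choose $g\in G(u\setminus\{a\})$ with $ga\ne a$. Then $gu\cap u=u\setminus\{a\}$, so $p\cup gp$ is a condition by Lemma~\ref{lem:restrict}(1). Since $g\sigma=\sigma$, it forces $\rho=g\rho$.

The set $s'=s\cup\{ga\}$ supports both $\rho$ and $g\rho$. We have $s'\cap u=s$ and $s'\cap gu=gs$, and so $(p\cup gp)\res s'=q\cup gq$. By Lemma~\ref{lem:restrict}(3),
\[
q\cup gq\forces\rho=g\rho.
\]
Let $O$ be the orbit of $a$ under $G(s\setminus\{a\})$. For $b\in O$, let $(q_b,\rho_b)=k(q,\rho)$ for any $k$ in this group with $ka=b$. By $(**)$, $q_b\cup q_{b'}\forces\rho_b=\rho_{b'}$ for all distinct $b,b'\in O$. Since $q_a=q\in H$, it follows that $(\rho_b)_H=y$ whenever $q_b\in H$. Hence
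\[
\rho'=\{(\pi,r)\mid r\le q_b\text{ and }r\le r'\text{ for some }b\in O\text{ and some }r'\text{ with }(\pi,r')\in\rho_b\}
\]
is a name for $y$, and $s\setminus\{a\}$ supports it. It is a subset of $N\times\C$, where $N\in W_\alpha$ is the union of the $G$-orbits of the elements of $\dom\rho$. So $\rho'\in W_\alpha$.
\end{proof}

\begin{proposition}\label{prop:AC}
$W[H]\models\AC$.
\end{proposition}

\begin{proof}
Let $X\in W[H]$ be a set of non-empty sets. Take a set $T\in W$ of names that contains a name for every element of $X\cup\bigcup X$. Choose $\alpha$ so that $T$ is $\alpha$-invariant, and use the notation above for this $\alpha$. Choose representatives $\tau_\xi$ for the $G$-orbits of $T$, indexed by ordinals below $\kappa$, with supports $t_\xi$. Put
\[
\tau(\xi,gt_\xi)=g\tau_\xi\qquad(g\in G).
\]
This is well defined, because an element of $G$ that preserves a finite subset of $I$ fixes it pointwise. The function $\tau$ is $\alpha$-invariant and onto $T$, and $t$ supports $\tau(\xi,t)$.

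For $y\in X$, let $e(y)$ be the intersection of all $t$ such that $y=\tau(\xi,t)_H$ for some $\xi$. Let $R(y)$ be the union of the subfields of $I^0$ and $I^1$ generated by $e(y)\cap I^0$ and $e(y)\cap I^1$. We claim that $\tau(\xi,t)_H\in y$ for some $\xi$ and some $t\subseteq R(y)$.

Start with any name for $y$ in $T$ and apply Lemma~\ref{lem:drop} finitely many times. This gives a name $\rho$ for $y$ with support $e=e(y)$. Since $y$ is non-empty, some $q\in H$ forces $\tau(\xi,t)\in\rho$ for some $\xi$ and $t$. Let $q$ live on $u\supseteq e\cup t$. The set $R(y)$ is determined by the finite set $e$, so it belongs to $V(A)$. By Lemma~\ref{lem:restrict}(2) and genericity, there is $g\in G(e)$ with $gu\subseteq R(y)$ and $gq\in H$. Then $gq\forces\tau(\xi,gt)\in\rho$, which proves the claim.

The maps $y\mapsto e(y)$ and $y\mapsto R(y)$ are definable in $W[H]$. We can enumerate $R(y)$ uniformly in $y$ by evaluating rational functions, in a fixed order, at the increasing enumerations of $e(y)\cap I^0$ and $e(y)\cap I^1$. This well-orders $\kappa\times[R(y)]^{<\omega}$ uniformly in $y$. Send $y$ to $\tau(\xi,t)_H$ for the first pair $(\xi,t)$ as in the claim. This is a choice function for $X$ in $W[H]$.
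\end{proof}

\noindent Propositions~\ref{prop:chains} and~\ref{prop:AC}, together with Theorem~\ref{th:M}, give our first result.

\begin{theorem}\label{th:noZorn}
The model $M$ of this section has the following properties.
\begin{enumerate}
\item $M$ satisfies $\ZFm$ and the $\DC_\kappa$-scheme.
\item $\AC$ holds in $M$.
\item $\ZL$ fails in $M$.
\end{enumerate}
\end{theorem}

\noindent By Proposition~\ref{prop:survives}(2), the same model separates the two common forms of Zorn's lemma, the one with upper bounds and the one with least upper bounds.

\section{A model of Zorn's lemma where choice fails}\label{sec:noChoice}

\noindent Let $\K$ be the class of equivalence relations $(Y,\sim)$. Let $Y^+$ be the disjoint union of $Y$ and $\omega$, with each natural number in a class by itself. Let $F(Y)$ be the set of non-empty finite sequences from $Y^+$, two sequences being equivalent if their first entries are. Let $\eta_Y(y)=\la y\ra$.

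\begin{lemma}\label{lem:classes}
$F$ is a step, and every class of $F(Y)$ is equinumerous with $F(Y)$.
\end{lemma}

\begin{proof}
For $x\in Y^+$, let $K_x$ be the class of $\la x\ra$. Prefixing $x$ injects $F(Y)$ into its subset $K_x$. The Cantor--Bernstein construction turns this into a bijection $b_x\colon F(Y)\to K_x$. The construction is canonical, so $b_x$ commutes with $F(g)$ whenever $g$ fixes $x$.

Clearly $F$ is an operator and satisfies (S1). For (S2), let $f$ be a finite partial isomorphism of $F(Y)$. It induces a finite partial injection on classes, which we extend to a permutation of a finite set of classes. Write each of these classes as $K_x$ for one chosen $x$. Realize the permutation by the maps $b_{x'}\circ b_x^{-1}$, using the identity on all other classes. The resulting automorphism sends each $w\in\dom f$ into the class of $f(w)$. Compose it with a permutation that moves finitely many sequences, each within its class, to obtain an automorphism $h\supseteq f$. For $s$ we can take the elements of $Y$ that occur among the chosen $x$ or as entries of these finitely many sequences.
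\end{proof}

\noindent Let $F_\alpha=F$ for all $\alpha$. The set $A/{\sim}$ of classes of $A$ belongs to $W_0$.

\begin{proposition}\label{prop:noAC}
$A/{\sim}$ has no choice function in $W[H]$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces $\dot f\in W$ to be one, and choose $\alpha$ so that $p$ and $\dot f$ are $\alpha$-invariant. Let $K$ be a class of $A$ that meets $I_\alpha$, and let $S=\{g\in G_\alpha\mid gK=K\}$. Let $B$ be the set of $a\in K$ such that some $q\le p$ forces $\dot f(\check K)=a$. Then $B$ is non-empty and preserved by $S$, and it is countable by the ccc.

For any $Y$, taking first entries maps the elements of $F(Y)$ that are equivalent to a member of $Y$ back to $Y$. This map is natural, preserves classes, and is a left inverse of $\eta_Y$. Its iterates on the structures $F_u(Y)$ are therefore compatible with the directed system. Taking $Y=I_\alpha$ and passing to the limit, we obtain a map $r\colon K\to K\cap I_\alpha$ that commutes with $S$.

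By ultrahomogeneity $S$ is transitive on $K\cap I_\alpha$. So $r$ maps $B$ onto $K\cap I_\alpha$, and $K\cap I_\alpha$ is countable. By Lemma~\ref{lem:classes}, $I_\alpha$ is countable too. Then $A=F_{0,\alpha}(I_\alpha)$ is small, contradicting (T2).
\end{proof}

\noindent The next lemma adapts Kunen's isomorphism of names argument for the Cohen model \cite{KunenThesis}.

\begin{lemma}\label{lem:short}
No partial order in $W[H]$ has a strictly increasing $\kappa^+$-sequence in $V(A)[H]$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $\dot R\in W$ name the strict order, and let $T\in W$ be a set of names containing a name for each point. Choose $\alpha$ so that $\dot R$ and $T$ are $\alpha$-invariant. Let $p$ force that $\dot R$ is asymmetric and that $\la\dot x_\xi\mid\xi<\kappa^+\ra$ is an $\dot R$-increasing sequence of values of names from $T$.

In $V(A)$, choose $p_\xi\le p$ and $\tau_\xi\in T$ with $p_\xi\forces\dot x_\xi=\tau_\xi$, and a tuple $s_\xi$ from $I_\alpha$ that enumerates a $G_\alpha$-support of $(p_\xi,\tau_\xi)$. The triples $(p_\xi,\tau_\xi,s_\xi)$ belong to $\C\times T\times A^{<\omega}\in W_\alpha$, so $\kappa^+$ many of them lie in a single $G_\alpha$-orbit. By the $\Delta$-system lemma, infinitely many of these have pairwise compatible conditions. By Ramsey's theorem we may pass to a subsequence, which we index by $\omega$ in increasing order, such that the quantifier-free type of $(s_m,s_n)$ is the same for all $m<n$.

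Let $\approx$ be either equality or $\sim$. If $s_1(i)\approx s_2(j)$, then $s_m(i)\approx s_n(j)$ for all $m<n$, and therefore
\[
s_2(i)\approx s_3(j)\approx s_0(i)\approx s_1(j).
\]
The converse follows by exchanging $i$ and $j$. So $(s_1,s_2)$ and $(s_2,s_1)$ have the same quantifier-free type, and some $g\in G_\alpha$ exchanges $s_1$ and $s_2$. The two triples lie in one orbit and are supported by their last coordinates, so $g$ also exchanges $(p_1,\tau_1)$ and $(p_2,\tau_2)$. Now $p_1\cup p_2$ forces $\tau_1\mathrel{\dot R}\tau_2$. Applying $g$, we see that it also forces $\tau_2\mathrel{\dot R}\tau_1$, which is a contradiction.
\end{proof}

\begin{theorem}\label{th:noChoice}
The model $M$ of this section has the following properties.
\begin{enumerate}
\item $M$ satisfies $\ZFm$ and the $\DC_\kappa$-scheme.
\item $\ZL$ holds in $M$.
\item $\AC$ fails in $M$.
\end{enumerate}
\end{theorem}

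\begin{proof}
By Theorem~\ref{th:M} and Proposition~\ref{prop:noAC}, it remains to prove $\ZL$ in $W[H]$. Suppose that $P$ is a counterexample. By Theorem~\ref{th:M}(1), every small chain of $P$ in $V(A)[H]$ belongs to $W[H]$. So it has an upper bound, and it has a strict one because $P$ has no maximal element. We can then build a strictly increasing $\kappa^+$-sequence in $V(A)[H]$, contradicting Lemma~\ref{lem:short}.
\end{proof}

\section{Expansion principles without well-orderings}\label{sec:main}

\noindent In this section $\K$ is the class of linear orders, and the steps vary with $\alpha$. Each step will provide an expansion for one structure. The idea is to stretch the structure along a very long ordered field, expand it there by using the principle in the ground model, and then pass to an Ehrenfeucht--Mostowski model of the result. The expansion of the stretched structure may well be rigid, but the Ehrenfeucht--Mostowski model has all the symmetries of its indiscernibles.

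Let $V_0$ denote the universe that we start with, and let $\Pi$ be the set of expansion principles that hold in $V_0$. For the sake of bookkeeping, let $V$ be an extension of $V_0$ by $\Coll(\kappa^+,2^\kappa)$. Then $V\models 2^\kappa=\kappa^+$, and $V$ has the same $H_{\kappa^+}$ as $V_0$. We carry out the construction in $V$. We do not need the members of $\Pi$ to hold there.

\begin{lemma}\label{lem:step}
Suppose that $(L,L',\varphi)\in\Pi$ and $E$ is an operator from linear orders to $L$-structures. Then there is a step $F$ such that, for every linear order $Y$, the structure $E(F(Y))$ has an expansion that satisfies $\varphi$ and is preserved by $E(F(g))$ for all $g\in\Aut(Y)$.
\end{lemma}

\begin{proof}
Replacing $E$ by a naturally isomorphic operator, we may assume that its restriction to the finite ordinals lies in $H_{\kappa^+}$, and hence in $V_0$. List the pairs $(k,x)$ with $k<\omega$ and $x\in E(k)$ as $(k_\xi,x_\xi)$, for $\xi$ below some $\nu\le\kappa$. An increasing $k_\xi$-tuple $\vec a$ from a linear order $J$ is an embedding $k_\xi\to J$, so we may define
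\[
e^J_\xi(\vec a)=E(\vec a)(x_\xi)\in E(J).
\]
Every element of $E(J)$ has this form. Whether an atomic formula, possibly an equation, holds of $e^J_{\xi_1}(\vec a_1),\dots,e^J_{\xi_n}(\vec a_n)$ depends only on $\xi_1,\dots,\xi_n$ and on the quantifier-free type of $(\vec a_1,\dots,\vec a_n)$. It does not depend on $J$.

Let $\theta$ be the sentence of $L_{\kappa^+\omega}$ that says the following.
\begin{itemize}
\item The domain is the disjoint union of a linear order $D$ and an $L$-structure $X$.
\item Each $e_\xi$ is a function from the increasing $k_\xi$-tuples of $D$ to $X$, and the ranges of these functions cover $X$.
\item Atomic formulas hold of their values exactly as just described.
\end{itemize}
Every linear order $J$, together with $E(J)$, gives a model of $\theta$. Conversely, in any model of $\theta$ the map $e_\xi(\vec a)\mapsto e^D_\xi(\vec a)$ is an isomorphism from $X$ onto $E(D)$. Under this isomorphism an automorphism $h$ of the model acts as $E(h\res D)$.

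Let $\psi$ be the conjunction of $\theta$, the statement that new operations make $(D,<)$ an ordered field, and the relativization of $\varphi$ to $X$. For any ordinal $\lambda$, we obtain a model of $\psi$ in $V_0$ by taking $D=\Q(\lambda)$ and applying the principle to $E(D)$. This is still a model of $\psi$ in $V$. So Lemma~\ref{lem:EM} applies to $\psi$ in $V$.

Let $F(Y)$ be the linear order $D$ of $\EM(Y)$. Then $F$ is a step by Lemma~\ref{lem:fields}. The part $X$ of $\EM(Y)$ is a model of $\varphi$ and is preserved by every $\EM(g)$. Transfer its $L'$-structure to $E(F(Y))$ by the isomorphism above.
\end{proof}

\noindent Consider the triples $(\alpha,\pi,E)$, where $\alpha<\kappa^+$, $\pi=(L,L',\varphi)\in\Pi$, and $E$ is an operator from linear orders to $L$-structures. Up to natural isomorphism of $E$ there are $2^\kappa=\kappa^+$ of them. List them, with repetitions allowed, as $(\alpha_\beta,\pi_\beta,E_\beta)$ for $\beta<\kappa^+$, in such a way that $\alpha_\beta\le\beta$. Given the steps below $\beta$, let $F_\beta$ be the step that Lemma~\ref{lem:step} provides for the principle $\pi_\beta$ and the operator $E_\beta\circ F_{\alpha_\beta,\beta}$. This determines the tower. The next lemma shows that the list anticipates every structure in $W$.

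\begin{lemma}\label{lem:represent}
If $\X$ is an $\alpha$-invariant $L$-structure, then there are an operator $E$ and an isomorphism $\X\cong E(I_\alpha)$ under which each $g\in G_\alpha$ acts as $E(g\res I_\alpha)$.
\end{lemma}

\begin{proof}
For finite $s\subseteq I_\alpha$, let $\X_s$ be the substructure of the elements fixed by $G_\alpha(s)$. It is small by Lemma~\ref{lem:basic}(1). An order embedding $f\colon s\to t$ between finite subsets of $I_\alpha$ extends to some $g\in G_\alpha$. The restriction of $g$ to $\X_s$ is an embedding into $\X_t$ that depends only on $f$. This defines a functor on the finite suborders of $I_\alpha$. Since every finite order is isomorphic to one of these, the functor extends to an operator $E$. It sends inclusions to inclusions, and $\X$ is the union of the $\X_s$. So $\X$ is the direct limit $E(I_\alpha)$. The two actions of $g$ agree on each $\X_s$ by definition.
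\end{proof}

\begin{theorem}\label{th:Wall}
Every principle in $\Pi$ holds in $W$.
\end{theorem}

\begin{proof}
Let $\pi=(L,L',\varphi)\in\Pi$ and let $\X\in W$ be an $L$-structure. Choose $\alpha$ so that $\X$ is $\alpha$-invariant, take $E$ from Lemma~\ref{lem:represent}, and let $(\alpha,\pi,E)$ be listed at stage $\beta$. Then
\[
\X\cong E(I_\alpha)=(E\circ F_{\alpha,\beta})(F_\beta(I_{\beta+1})),
\]
and this isomorphism respects the action of $G_{\beta+1}$. By the choice of $F_\beta$, the structure $\X$ has an expansion that satisfies $\varphi$ and is fixed by $G_{\beta+1}$. By Lemma~\ref{lem:basic}(2), this expansion belongs to $W_{\beta+1}$.
\end{proof}

\noindent To pass to $W[H]$, we show that the existence of a name for an expansion is itself an expansion principle.

\begin{proposition}\label{prop:generic}
Every expansion principle that is generically valid in $V_0$ holds in $W[H]$.
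\end{proposition}

\begin{proof}
We first reduce to structures whose domain lies in $W$. Given $\pi=(L,L',\varphi)$, add a binary symbol $\approx$ to both vocabularies. Replace $\varphi$ by the following sentence: if $\approx$ is an equivalence relation on its field and a congruence there for the relations of $L$, then it is a congruence there for the relations of $L'$, and the quotient satisfies $\varphi$. The new principle follows from $\pi$ by pulling relations back from the quotient. So it is generically valid if $\pi$ is. Every $L$-structure in $W[H]$ is, by evaluation of names, a quotient of a subset of some $T\in W$. The instance of the new principle with domain $T$ gives the required expansion.

So let $\pi=(L,L',\varphi)$ be generically valid in $V_0$, and let $\X\in W[H]$ be an $L$-structure with domain $T\in W$. We may assume that $T$ is disjoint from $\C$.

An \emph{$L$-presentation} is a structure that consists of a non-empty partial order $\p$, a set $U$ disjoint from it, and a relation $R^*\subseteq\p\times U^n$ for each $n$-ary $R\in L$. Given a generic filter on $\p$, it \emph{presents} the structure on $U$ in which $R(\vec x)$ holds if $R^*(p,\vec x)$ holds for some $p$ in the filter. For every formula $\chi(\vec x)$ of $L_{\omega_1\omega}$ there is a formula $\chi^*(p,\vec x)$ of $L_{\omega_1\omega}$ which says, in any presentation, that $p$ forces the presented structure to satisfy $\chi(\vec x)$. It is defined by the usual recursion. For $R(\vec x)$ it says that $\{q\mid R^*(q,\vec x)\}$ is predense below $p$, and equations are unchanged. The formula $(\neg\chi)^*(p,\vec x)$ is $\forall q\le p\,\neg\chi^*(q,\vec x)$. The translation commutes with countable conjunctions and with universal quantifiers over $U$.

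Let $\pi^*$ be the expansion principle which says that every $L$-presentation expands to an $L'$-presentation satisfying $\forall p\in\p\,\varphi^*(p)$. This principle holds in $V_0$. Indeed, $\p$ forces that the presented structure has an expansion satisfying $\varphi$. Choose a name for one, and for each new symbol $S$ let $S^*(p,\vec x)$ hold if $p$ forces $S(\vec x)$. Thus $\pi^*\in\Pi$, and $\pi^*$ holds in $W$ by Theorem~\ref{th:Wall}.

Now take a name $\dot\X\in W$ for $\X$, and choose $\alpha$ so that $\dot\X$ and $T$ are $\alpha$-invariant. For $p\in\C$ and $\vec x$ from $T$, let $R^*(p,\vec x)$ hold if $p$ forces that $R(\vec x)$ holds in $\dot\X$. This $L$-presentation is fixed by $G_\alpha$, so it belongs to $W$. With the filter $H$ it presents $\X$. Apply $\pi^*$ to it in $W$. With $H$, the resulting $L'$-presentation presents an expansion of $\X$ that belongs to $W[H]$. This expansion satisfies $\varphi$, because $\forall p\in\p\,\varphi^*(p)$ is absolute between $W$ and $V(A)$, and $H$ is $V(A)$-generic.
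\end{proof}

\noindent Combining Proposition~\ref{prop:generic} with Theorem~\ref{th:M}, we obtain the main result.

\begin{theorem}\label{th:main}
The model $M$ of this section has the following properties.
\begin{enumerate}
\item $M$ satisfies $\ZFm$ and the $\DC_\kappa$-scheme.
\item Every expansion principle that is generically valid in $V_0$ holds in $M$. In particular, $M$ satisfies $\AC$, $\ZL$ and all the principles listed in Section~\ref{sec:principles}.
\item Some set of reals in $M$ has no well-ordering in $M$.
\end{enumerate}
\end{theorem}

\noindent We turn to second-order logic. Ackermann's \emph{choice scheme} consists of the universal closures of the formulas
\[
\forall\vec x\,\exists R\,\chi(\vec x,R)\rightarrow\exists S\,\forall\vec x\,\chi(\vec x,S_{\vec x}),
\]
for all second-order $\chi$ and all arities, where $S_{\vec x}$ is the section of $S$ at $\vec x$. A \emph{$\Pi^1_2$ sentence} has the form $\forall\vec R\,\exists\vec S\,\varphi$ with $\varphi$ first-order. It is \emph{valid} if it is true in every non-empty domain under the full semantics.

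\begin{corollary}\label{cor:logic}
In second-order logic with the full comprehension scheme and the choice scheme, the following hold.
\begin{enumerate}
\item The existence of a well-ordering of the domain is not derivable from the set of all valid $\Pi^1_2$ sentences.
\item Zorn's lemma, in the form with upper bounds, is not derivable for partial orders on the domain.
\end{enumerate}
\end{corollary}

\begin{proof}
In a transitive model of $\ZFAm+\AC$, any non-empty set, with the relations on it that lie in the model, is a Henkin structure. It satisfies comprehension by separation, and the choice scheme by collection and $\AC$.

For (1), use the set $A$ in the model $W$ of this section. Both $\AC$ and the $\Pi^1_2$ sentences that are valid in $V_0$ are expressed by members of $\Pi$, so Theorem~\ref{th:Wall} applies to them. The set $A$ has no well-ordering in $W$, because it is not small and the ordinals of $W$ are. For (2), use the set $P$ in the model $W[H]$ of Section~\ref{sec:noZorn}. Derivations are finite, so it does not matter that these structures were found in forcing extensions.
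\end{proof}

\noindent In \cite{Gassner12}, Zorn's lemma is listed, next to Bourbaki's fixed point theorem, as a second-order consequence of choice. The fixed point argument proves the form with least upper bounds. Part (2) shows that the implication does not extend to the form used here. Part (1) fails with $\Sigma^1_2$ in place of $\Pi^1_2$, since the existence of a well-ordering is itself a valid $\Sigma^1_2$ sentence.

All three of our models have a largest cardinal, namely $\kappa$, and so Hartogs' theorem fails in them. For Theorem~\ref{th:main} a failure of Hartogs' theorem is unavoidable, by Proposition~\ref{prop:survives}(3). We do not know whether it is unavoidable in the other two.

\begin{question}
Suppose that we add to $\ZFm$ the assertion that for every set there is an ordinal that does not inject into it. Does either of $\AC$ and $\ZL$ then imply the other?
\end{question}

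\begin{thebibliography}{GHJ16}

\bibitem[Ass81]{Asser}
G.~Asser, \emph{Einf\"uhrung in die mathematische Logik, Teil III: Pr\"adikatenlogik h\"oherer Stufe}, Teubner, Leipzig, 1981.

\bibitem[BS89]{BS}
A.~Blass and A.~Scedrov, \emph{Freyd's models for the independence of the axiom of choice}, Mem. Amer. Math. Soc. \textbf{79} (1989), no.~404.

\bibitem[Ga{\ss}94]{Gassner94}
C.~Ga{\ss}ner, \emph{The axiom of choice in second-order predicate logic}, Math. Logic Quart. \textbf{40} (1994), 533--546.

\bibitem[Ga{\ss}12]{Gassner12}
C.~Ga{\ss}ner, \emph{On the axiom of choice and infinite graphs}, abstract, Universit\"at Greifswald, 2012.

\bibitem[Ga{\ss}24]{Gassner24}
C.~Ga{\ss}ner, \emph{AC and the independence of WO in second-order Henkin logic, Parts I and II}, arXiv:2409.10276 and arXiv:2409.11126, 2024.

\bibitem[GHJ16]{GHJ}
V.~Gitman, J.~D. Hamkins and T.~A. Johnstone, \emph{What is the theory ZFC without power set?}, Math. Logic Quart. \textbf{62} (2016), 391--406.

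\bibitem[GM24]{GM}
V.~Gitman and R.~Matthews, \emph{ZFC without power set II: Reflection strikes back}, Fund. Math. \textbf{264} (2024).

\bibitem[Jec73]{Jech}
T.~Jech, \emph{The axiom of choice}, North-Holland, Amsterdam, 1973.

\bibitem[KM17]{KM}
W.~Kubi\'s and D.~Ma\v sulovi\'c, \emph{Kat\v etov functors}, Appl. Categ. Structures \textbf{25} (2017), 569--602.

\bibitem[Kun68]{KunenThesis}
K.~Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis, Stanford University, 1968.

\bibitem[Kun11]{Kunen}
K.~Kunen, \emph{Set theory}, College Publications, London, 2011.

\bibitem[Mor65]{Morley}
M.~Morley, \emph{Omitting classes of elements}, The Theory of Models, North-Holland, Amsterdam, 1965, pp.~265--273.

\bibitem[SMS23]{SMS}
B.~Siskind, P.~Mancosu and S.~Shapiro, \emph{A note on choice principles in second-order logic}, Rev. Symb. Log. \textbf{16} (2023), 339--350.

\bibitem[TZ12]{TZ}
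K.~Tent and M.~Ziegler, \emph{A course in model theory}, Lecture Notes in Logic, vol.~40, Cambridge University Press, 2012.

\bibitem[Zar82]{Zarach82}
A.~Zarach, \emph{Unions of $\mathrm{ZF}^-$-models which are themselves $\mathrm{ZF}^-$-models}, Logic Colloquium '80, North-Holland, Amsterdam, 1982, pp.~315--342.

\bibitem[Zar96]{Zarach96}
A.~Zarach, \emph{Replacement $\nrightarrow$ collection}, G\"odel '96, Lecture Notes in Logic, vol.~6, Springer, Berlin, 1996, pp.~307--322.

\end{thebibliography}

\end{document}
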